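# Sum-product in positive characteristic: exponents above 13/10, and the optimal bound below p^{2/3}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite subset of a field of characteristic $p$. We prove that $\max(|A+A|,|AA|)\ge |A|^{147/113-o(1)}$ if $|A|\le p^{1/2}$. The best previous exponent was $49/38$, for $|A|\le p^{1/3}$. We also prove the optimal lower bound $(p|A|)^{1/2-o(1)}$ in $\mathbb F_p$ for $|A|\ge p^{19/30}$, which was previously known for $|A|\ge p^{2/3}$. For differences and ratios the optimal bound holds for $|A|\ge p^{5/8}$. In that case this determines the best possible exponent in the theorem of Roche-Newton, Rudnev and Shkredov: it is $13/10$.

## 1. Introduction

Let $A$ be a finite nonempty subset of a field of characteristic $p$, with $p=\infty$ in characteristic zero. Let $M(A)$ denote one of the four quantities
$$\max(|A\pm A|,|AA|),\qquad \max(|A\pm A|,|A/A|),$$
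where zero denominators are omitted. We write $X\gtrsim Y$ if $X\ge c_\varepsilon |A|^{-\varepsilon}Y$ for every $\varepsilon>0$, with $c_\varepsilon>0$ depending only on $\varepsilon$.

### Previous results

Roche-Newton, Rudnev and Shkredov [RRS] proved $M(A)\gg |A|^{6/5}$ for $|A|<p^{5/8}$. After several improvements, Mohammadi and Stevens [MS] reached $M(A)\gtrsim|A|^{5/4}$ for $|A|\ll p^{1/2}$.

In 2026 Lewko [Le], and independently Miao and Xie [MX] for prime fields, proved the Szemerédi–Trotter theorem in positive characteristic. To my knowledge, the best bounds for $\max(|A+A|,|AA|)$ in positive characteristic are now these.

| Range | Lower bound | Source |
|---|---|---|
| $\lvert A\rvert\le p^{1/3}$ | exponent $49/38-\varepsilon\approx1.2895$ | Lewko [Le] |
| $\lvert A\rvert\le p^{41/71}$ | exponent $52/41-\varepsilon\approx1.2683$ | Lewko [Le] |
| $A\subset\mathbb F_p$, $\lvert A\rvert\le p^{2/3}$ | exponent $5/4$ | Miao–Xie [MX] |
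| $A\subset\mathbb F_p$, $\lvert A\rvert\ge p^{2/3}$ | $(p\lvert A\rvert)^{1/2}$, which is optimal | Garaev [Ga] |

### New results

We improve these bounds at every size $|A|\le p^{2/3-\eta}$, for any fixed $\eta>0$.

**Theorem 1.** If $|A|\le p^{1/2}$, then
$$\begin{aligned}
\max(|A+A|,|AA|)&\gtrsim |A|^{1+34/113} &&(\text{exponent }1.3008\ldots),\\
\max(|A+A|,|A/A|)&\gtrsim |A|^{1+42/139} &&(1.3021\ldots),\\
\max(|A-A|,|AA|)&\gtrsim |A|^{1+289/948} &&(1.3048\ldots),\\
\max(|A-A|,|A/A|)&\gtrsim |A|^{1+51/166} &&(1.3072\ldots).
\end{aligned}$$

**Theorem 2.** For every $A$, and in all four cases,
$$M(A)\gtrsim\min\big(|A|^{49/38},\,(p|A|)^{1/2}\big).$$
Moreover,
$$\max(|A-A|,|A/A|)\gtrsim\min\big(|A|^{13/10},\,(p|A|)^{1/2}\big).$$

**Corollary 3.**

(a) For $p^{19/30}\le N\le p$, the minimum of $M(A)$ over $N$-element sets $A\subset\mathbb F_p$ is $(pN)^{1/2+o(1)}$. For differences and ratios this holds for $p^{5/8}\le N\le p$.

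(b) In the range $|A|<p^{5/8}$ of [RRS], the exponent $6/5$ can be replaced by $49/38-\varepsilon$ in all four cases, and by $13/10-\varepsilon$ for differences and ratios. In no case can it be replaced by a number larger than $13/10$.

*Proof.* The lower bounds follow from Theorem 2. The upper bounds come from Garaev's example [Ga]. Put $L=\lceil\sqrt{pN}\rceil$. We may assume $L<p$. Let $g$ be a primitive root. By averaging, some interval of length $L$ contains at least $L^2/p\ge N$ of the elements $g,\dots,g^L$. Any $N$ of these form a set with $M(A)\le 2L$. For (b), take $N$ just below $p^{5/8}$. ∎

### Method and credit

The only non-elementary input is the following.

**Incidence theorem** (Lewko [Le, Theorem 1]). Over any field of characteristic $p$, any $m$ points and $n$ lines in the affine plane determine at most $3(mn)^{2/3}+m+n+2mn/p$ incidences.

Several ideas come from work over $\mathbb R$. We reprove them in the form we need.

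- Lemma 5 is Elekes's argument [El], in the form underlying Shakan's decomposition [Sh] and Bloom's notion of control [Bl].
- The constructions in Lemma 8(ii) and (iii) adapt those of Schoen–Shkredov [SS], Rudnev–Stevens [RS] and Cushman [Cu].
- Lemma 10 extends an energy inequality of Xue [Xu].
- Over $\mathbb R$, the exponents $13/10$ and $49/38$ appear in [Sh] and in Stevens–Warren [SW].

There are two new ingredients. The first is the bound on $m^*$ in Lemma 8(i). The known arguments beyond $5/4$ use sparse incidence configurations, for which the term $mn/p$ becomes dominant too early. We show that any extra sparsity comes with a second configuration that is denser by the same amount. Pairing a sparse configuration for one field operation with a dense one for the other removes the loss and gives Theorem 2.

The second is the four-point Lemma 11, which gives the last two bounds of Theorem 1. These exceed the exponents $1+105/347$ and $1+15/49$ that Xue obtained over $\mathbb R$.

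Over $\mathbb R$ there are also stronger methods that use the ordering (see [So], [Cu], [CDW]), and no record is claimed there.

## 2. A dimension calculus

To avoid repeated pigeonholing we use Hrushovski's coarse dimension [Hr]; see also [BB, §2.1]. As a result, the constants $c_\varepsilon$ are not explicit.

Suppose that one of the asserted bounds $M(A)\gtrsim B(A)$ fails. Then there are $\varepsilon>0$ and sets $A_n$, in fields $F_n$ of characteristic $p_n$, with $M(A_n)<n^{-1}|A_n|^{-\varepsilon}B(A_n)$. Necessarily $|A_n|\to\infty$. Delete $0$ from $A_n$ and put $N_n=|A_n|$. Taking limits along a nonprincipal ultrafilter, define
$$1+k=\lim\frac{\log M(A_n)}{\log N_n}\in[1,2],\qquad P=\lim\frac{\log p_n}{\log N_n}\in[0,\infty].$$
To reach a contradiction it suffices to prove the following two statements.

**Proposition A** (for Theorem 2). If $P>1+2k$, then $k\ge 11/38$. For differences and ratios, $k\ge3/10$.

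**Proposition B** (for Theorem 1). If $P\ge2$, then $k$ is at least $34/113$, $42/139$, $289/948$ or $51/166$, in the respective cases.

From now on $F$ and $A\subset F^\times$ are the ultraproducts of the $F_n$ and the $A_n$. For an ultraproduct $X$ of sets $X_n$, put $\delta(X)=\lim \log|X_n|/\log N_n$.

Start with the language of rings and a predicate for $A$. For each formula $\psi(x,y)$ and each rational $q$, add a predicate for $\{y:|\psi(F_n,y)|<N_n^q\}$, and iterate this countably many times. The resulting language is countable. For finite tuples $x,y$ from $F$, define
$$H(x\mid y)=\inf\{\delta(X): x\in X,\ X\text{ definable with parameters }y\}.$$
We write $H(x)$ when $y$ is empty, and $x\equiv x'$ if $x$ and $x'$ satisfy the same formulas. All tuples below are rational functions of elements of $A$, so their dimensions are finite. We use three standard facts.

**(H1)** $H(x\mid y)$ depends only on the $\equiv$-class of $(x,y)$. It is nonnegative, does not increase when $y$ is enlarged, and vanishes if $x$ is a rational function of $y$ with integer coefficients.

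**(H2)** $H(x,y\mid z)=H(y\mid z)+H(x\mid y,z)$.

**(H3)** Given $x,y,t$ and $y'\equiv y$, there is $x'$ with $(x',y')\equiv(x,y)$ and $H(x'\mid y',t)=H(x\mid y)$.

For completeness we recall the proofs. (H1) follows from the definitions and the added predicates.

(H2) is double counting; we suppress $z$. For "$\le$", take a definable family with $x\in X_y$ and restrict it to the definable set of parameters whose fibres have size less than $N_n^q$, with $q$ just above $H(x\mid y)$. For "$\ge$", let $W\ni(x,y)$ be definable and let $q<H(x\mid y)$. Then $y$ lies in the definable set where the fibres of $W$ have size at least $N_n^q$, and this set has dimension at most $\delta(W)-q$.

For (H3), require that $(x',y')$ satisfy every formula true of $(x,y)$, and that $x'$ avoid every $(y',t)$-definable set of dimension less than $H(x\mid y)$. These countably many conditions are finitely satisfiable. Hence they have a common solution, by countable saturation of ultraproducts.

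The last argument also gives $a_0\in A$ with $H(a_0)=1$. Call $a$ **typical** if $a\equiv a_0$. Typical elements lie in $A$ and have dimension $1$.

Put $I(x;y\mid z)=H(x\mid z)-H(x\mid y,z)$. This is symmetric in $x,y$ and nonnegative. When it vanishes we call $x,y$ *independent over* $z$. By (H1) and (H2), the basic rules for Shannon entropy apply. In particular,
$$I(x;y)\le I(x;y\mid t)+I(t;y).\tag{1}$$
Also, if $x$ is a function of $y$ and also a function of $y'$, then
$$H(x\mid z)\le H(y\mid z)+H(y'\mid z)-H(y,y'\mid z).\tag{2}$$

To **resample $x$ over $y$** means to apply (H3) with $y'=y$ and with $t$ listing everything chosen so far. The new tuple satisfies the same algebraic relations with $y$ as $x$ does, and typical coordinates remain typical.

We identify a nonvertical line with its slope and intercept.

**Lemma 4.** Let the point $X\in F^2$ lie on the nonvertical line $Y$, and let $Z$ be a tuple. Suppose that $H(X\mid Y,Z)>0$, $H(Y\mid X,Z)>0$ and $I(X;Y\mid Z)<P$. Then
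$$H(X\mid Y,Z)+H(Y\mid X,Z)\le I(X;Y\mid Z).$$

*Proof.* We suppress $Z$. Take definable sets of points and of lines that contain $X$ and $Y$ and have dimensions arbitrarily close to $H(X)$ and $H(Y)$. Their set of incidences is definable and contains $(X,Y)$. The incidence theorem in the fields $F_n$ gives
$$H(X,Y)\le\max\Big\{\tfrac23\big(H(X)+H(Y)\big),\ H(X),\ H(Y),\ H(X)+H(Y)-P\Big\}.$$
By hypothesis, $H(X,Y)$ exceeds each of the last three terms. So $3H(X,Y)\le2H(X)+2H(Y)$, which is the claim. ∎

## 3. Triangles and pairs

Let $G$ be $(F,+)$ or $(F^\times,\cdot)$. In statements that apply to both groups we write $G$ additively. Each group has a sign $e=\pm1$, given by the choice of $M$, such that
$$H(a+eb)\le1+k\quad\text{for all typical }a,b.\tag{3}$$
Thus $e=1$ for sums and products, and $e=-1$ for differences and ratios.

A **triangle** in $G$ over a tuple $Z$ is a triple $(a,v,x)$ with $x=\pm a\pm v$, where $a$ is typical and independent of $Z$. The tuple $Z$ is empty unless it is mentioned. The **sparsity** $f$ and the **cost** $C$ of the triangle are
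$$f=I(v;x\mid Z),\qquad C=I(a;v\mid Z)+I(a;x\mid Z)+I(v;x\mid Z).$$
Any two of $a,v,x$ determine the third. Hence, with $g=I(a;v\mid Z)$,
$$f=H(x\mid Z)-1+g,\qquad C=2H(x\mid Z)-H(v\mid Z)-1+3g.\tag{4}$$

**Lemma 5.** Suppose an additive and a multiplicative triangle have costs $C,C'$ and sparsities $f,f'$. If $1+f+f'<P$, then $C+C'\ge1$.

*Proof.* Call the triangles $(a,v,x)$ over $Z$ and $(a',v',x')$ over $Z'$. By (H3) we may assume that $a'=a$, and that $(v,Z)$ and $(v',Z')$ are independent over $a$. Replacing $v,x,v',x'$ by their group inverses where necessary, we may assume $x=a+v$ and $x'=av'$.

Since $I(a;Z')=0$, we have $I(a,v,Z;Z')=0$. Symmetrically, $I(a,v',Z';Z)=0$. So conditioning on $(Z,Z')$ changes none of the dimensions in either triangle, and $v,v'$ remain independent over $a$. We condition on $(Z,Z')$ throughout.

The point $X=(x,x')$ lies on the line $Y$ with slope $v'$ and intercept $-vv'$. This line determines $(v,v')$, so
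$$H(X,Y)=H(a,v)+H(a,v')-1.$$
Using $H(X)\le H(x)+H(x')$ and $H(Y)\le H(v)+H(v')$, we get
$$\begin{aligned}
H(X\mid Y)&\ge1-I(a;v)-I(a;v'),\\
H(Y\mid X)&\ge1-I(a;x)-I(a;x'),\\
I(X;Y)&\le1+f+f'.
\end{aligned}$$
If $C+C'<1$, the first two quantities are positive. Lemma 4 then applies and gives $C+C'\ge1$, a contradiction. ∎

A **pair** in $G$ consists of two typical elements $a,c$, not necessarily independent. Its **parameters** are
$$m=I(a;a-c)=I(c;a-c),\qquad\gamma=I(a;c).$$
Thus
$$H(a,c)=2-\gamma,\qquad H(a-c)=1+m-\gamma.$$
A pair gives the triangle $(c,a-c,a)$, which has **cost $2m+\gamma$ and sparsity $m$**.

**Lemma 6.** Let $a_1,\dots,a_r$ be typical, with $H(a_1,\dots,a_r)=r-\Gamma$. Let $z\in G$ be such that, for each $i$, one of $a_i\pm z$ is typical. Then there is a pair with $m=\min_i I(z;a_i)$ and
$$(r-1)m+\gamma\le1+\Gamma-H(z\mid a_1,\dots,a_r).$$

*Proof.* Take the pair $(a_i\pm z,a_i)$ for a minimizing $i$. Then $H(z)=1+m-\gamma$, and
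$$r-\Gamma+H(z\mid a_1,\dots,a_r)\le H(z)+\sum_jH(a_j\mid z)\le H(z)+r(1-m).\qquad∎$$

**Lemma 7.** There is a pair in $G$ with $m+\gamma\le k$. If $e=-1$, there is such a pair with $\gamma=0$.

*Proof.* Take independent typical $a,b$. If $e=-1$, this pair works by (3). If $e=1$, resample $(a,b)$ over $a+b$ to get $(a+z,b-z)$. Then $H(z\mid a,b)=2-H(a+b)\ge1-k$. Apply Lemma 6 with $r=2$ and $\Gamma=0$. ∎

## 4. Three points, and the proof of Theorem 2

**Lemma 8.** Let $(a,c)$ be a pair with parameters $(m,\gamma)$, and let $b$ be typical and independent of $(a,c)$. Put
$$s=a+eb,\qquad s'=c+eb,\qquad k_1=H(s)-1,\qquad k_2=H(s')-1,$$
$$w=1+\gamma-H(a\mid s,s'),\qquad\phi=m+\gamma+k_1+k_2-w.$$

(i) There is a pair with parameters $(m^*,\gamma^*)$ such that
$$2m^*+\gamma^*\le w,\qquad m^*\le w-\max(k_1,k_2,m+\gamma).$$

(ii) There is a triangle of sparsity at most $\phi$ and cost at most
$$2\phi-\tfrac13(m-\gamma)-\tfrac23k_2\;=\;\tfrac53(m+\gamma)+2k_1+\tfrac43k_2-2w+\tfrac23\gamma.$$

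(iii) There are a pair with parameters $(m',\gamma')$ and a triangle of cost at most
$$2\phi-\tfrac13(m-\gamma)-\tfrac23(m'+2\gamma').$$

*Proof.* Put $y=a-c=s-s'$. We have $H(a,b,c)=3-\gamma$, and
$$H(a\mid s)=1-k_1,\qquad H(c\mid s')=1-k_2,\qquad H(a\mid y)=1-m.$$

(i) Resample $(a,b,c)$ over $(s,s')$. The result has the form $(a+z,\,b-ez,\,c+z)$, and
$$H(z\mid a,b,c)=H(a\mid s,s')=1+\gamma-w.$$
Lemma 6, with $r=3$ and $\Gamma=\gamma$, gives a pair with $2m^*+\gamma^*\le w$. Here $m^*$ is the least of $I(z;a)$, $I(z;b)$ and $I(z;c)$.

Now $H(z\mid a,b)\le H(a+z\mid s)=1-k_1$ and $I(a,b;c)=\gamma$. By (1),
$$I(z;c)\le(1-k_1)-(1+\gamma-w)+\gamma=w-k_1.$$
Symmetrically, $I(z;a)\le w-k_2$. Finally, $H(z\mid a,c)\le H(a+z\mid y)=1-m$ and $I(a,c;b)=0$. So (1) gives
$$I(z;b)\le(1-m)-(1+\gamma-w)=w-(m+\gamma).$$

(ii) Resample $(a,b)$ over $s$ to get $(a_1,b_1)$, and put
$$x=a_1-y=s'-eb_1,\qquad g_1=I(a_1;y),\qquad g_2=I(b_1;s').$$
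Since $H(s,s')=(3-\gamma)-(1+\gamma-w)$, we have
$$H(a_1,y,b_1,s')=H(s,s')+1-k_1=3+w-2\gamma-k_1.$$
Also $H(a_1,y)=2+m-\gamma-g_1$ and $H(b_1,s')=2+k_2-g_2$. So (2) gives
$$H(x)\le1+\phi-g_1-g_2.$$
By (4), the triangles $(a_1,y,x)$ and $(b_1,s',x)$ both have sparsity at most $\phi$. Their costs satisfy
$$C_1\le2\phi-(m-\gamma)+g_1-2g_2,\qquad C_2\le2\phi-k_2-2g_1+g_2.$$
The smaller cost is at most $\frac13C_1+\frac23C_2$. Since $g_1\ge0$, this proves (ii).

(iii) Resample $(c,b)$ over $s'$ to get $(c_2,b_2)$. Then $x=c_2+e(b_2-b_1)$, and
$$H(c_2,b_2,b_1)=H(b_1,s')+1-k_2=3-g_2.$$
Let $(m',\gamma')$ be the parameters of the pair $(b_2,b_1)$. Then
$$I(c_2;b_2-b_1)\le I(c_2;b_1,b_2)=g_2-\gamma'.$$
By (4), the triangle $(c_2,b_2-b_1,x)$ has cost
$$C_3\le2\phi-(m'+2\gamma')-2g_1+g_2.$$
Now use $\min(C_1,C_3)\le\frac13C_1+\frac23C_3$. ∎

**Proof of Proposition A.** Put $\theta=2$ in the case of differences and ratios, and $\theta=8/3$ otherwise. We claim that for each of the two groups there are a number $\ell\ge0$ and two triangles:

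- a *dense* triangle, of cost at most $2k-\ell$ and sparsity at most $k-\ell$;
- a *sparse* triangle, of cost at most $k+\theta\ell$ and sparsity at most $k+\ell$.

Apply Lemma 8 to the pair from Lemma 7, and put
$$k'=\max(k_1,k_2,m+\gamma)\le k,\qquad\ell=\max(\gamma,\,2k'-w).$$
If $\ell=\gamma$, the original pair gives the dense triangle. Otherwise the pair in Lemma 8(i) does, because its cost is at most $w=2k'-\ell$ and its sparsity is at most $w-k'=k'-\ell$.

The triangle in Lemma 8(ii) has sparsity at most $3k'-w\le k+\ell$. Its cost is at most
$$5k'-2w+\tfrac23\gamma\le k+2\ell+\tfrac23\gamma.$$
We always have $\gamma\le\ell$, and $\gamma=0$ when $e=-1$. This proves the claim.

Let $\ell\le\ell'$ be the numbers obtained for the two groups. Combine the dense triangle belonging to $\ell'$ with each of the two triangles belonging to $\ell$. In both cases the sparsities add up to at most $2k<P-1$. So Lemma 5 gives
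$$4k-2\ell\ge1,\qquad3k+(\theta-1)\ell\ge1.$$
Eliminating $\ell$ yields $k\ge(\theta+1)/(4\theta+2)$. This equals $3/10$ for $\theta=2$ and $11/38$ for $\theta=8/3$. ∎

This proves Theorem 2.

## 5. Proof of Theorem 1

Assume from now on that $P\ge2$. For each group $G$, let $C_G$ be the infimum of the costs of its triangles, and let $\omega_G$ be the infimum of $2m+\gamma$ over its pairs. Then $C_G\le\omega_G$. We use the subscripts $+$ and $\times$ for the two groups.

Sparsity never exceeds cost. So an additive and a multiplicative triangle with total cost below $1$ would contradict Lemma 5. Therefore
$$C_++C_\times\ge1.\tag{5}$$

**Lemma 9.** If $e=-1$, then $C_G+2\omega_G\le5k$, and hence $C_G\le\frac53k$. If $e=1$, then $5C_G+12\omega_G\le29k$, and hence $C_G\le\frac{29}{17}k$.

*Proof.* Lemma 8(i) shows that $w\ge\omega_G$ in every application of that lemma. For $e=-1$, apply Lemma 8(ii) to the pair from Lemma 7.

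For $e=1$, let $\xi$ be the infimum of $5m+7\gamma$ over all pairs. In Lemma 8(iii) we have $m'+2\gamma'\ge\xi/5$. So every pair satisfies
$$C_G\le4k-2\omega_G+\tfrac13(5m+7\gamma)-\tfrac2{15}\xi.$$
Taking the infimum gives $C_G\le4k-2\omega_G+\xi/5$. The pair from Lemma 7 shows that
$$\xi\le9(m+\gamma)-2(2m+\gamma)\le9k-2\omega_G.\qquad∎$$

**Lemma 10.** Let $(m,\gamma)$ be the parameters of an additive pair, and $(\mu,\nu)$ those of a multiplicative pair. Then at least one of the following holds:
$$4m+2\gamma+2\mu+\nu\ge2,\tag{6}$$
$$\min(4m+2\gamma,\ 5m+\gamma)\ge\tfrac32(1-\mu-\nu).\tag{7}$$

*Proof.* Suppose that (6) fails. In particular $2m+\mu<1$.

Let $(d,c)$ be the multiplicative pair. By (H3), choose $c'$ and then $d'$ so that $(c,c')$ and $(d,d')$ are copies of the additive pair and
$$H(c'\mid c,d)=H(d'\mid c,d,c')=1-\gamma.$$
The points $U=(c-c',d-d')$ and $V=(-c',-d')$ lie on a line $Y$ of slope $d/c$. Put
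$$\Delta=H(c-c')=1+m-\gamma,\qquad\tau=H(d/c)=1+\mu-\nu,\qquad E=H(U,V)=4-\nu-2\gamma,$$
$$L=H(Y),\quad u=H(U\mid Y),\quad v=H(V\mid Y),\quad r=H(Y\mid U),\quad r'=H(Y\mid V).$$
A line through a given point is determined by its slope, so $r,r'\le\tau$. A point of $Y$ is determined by its first coordinate, so $u\le\Delta$ and $v\le1$. Since $H(U)\le2\Delta$ and $H(V)\le2$,
$$L+u\le2\Delta+r,\qquad L+v\le2+r',\qquad E\le L+u+v.$$
It follows that
$$v\ge E-2\Delta-\tau=1-2m-\mu>0,\qquad u\ge E-2-\tau=1-\mu-2\gamma.$$
Hence $I(V;Y)\le2-v<P$ and $I(U;Y)\le2\Delta-u\le1+2m+\mu<P$.

We now have $2v+r'\le2$. This follows from Lemma 4 if $r'>0$, and from $v\le1$ if $r'=0$. Consequently $L+3v\le4$.

If $u=0$, then $3E\le(L+3v)+2L\le4+4\Delta+2\tau$, which rearranges to (6). So $u>0$. The same reasoning applied to $U$ now gives $2u+r\le2\Delta$ and $L+3u\le4\Delta$. Therefore
$$\begin{aligned}
3E&\le(L+3u)+2(L+v)+v\le4\Delta+2(2+r')+\big(1-\tfrac{r'}2\big)\le5+4\Delta+\tfrac32\tau,\\
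3E&\le(L+3v)+2(L+u)+u\le4+2(2\Delta+r)+\big(\Delta-\tfrac r2\big)\le4+5\Delta+\tfrac32\tau.
\end{aligned}$$
Substituting the values of $E$, $\Delta$ and $\tau$ gives the two inequalities in (7). ∎

**Proof of Proposition B for $A+A$.** Use Lemma 10 with the multiplicative pair from Lemma 7, for which $\mu+\nu\le k$. Either alternative gives $2m+\gamma\ge\frac34(1-k)$. Thus $\omega_+\ge\frac34(1-k)$, and Lemma 9 yields
$$C_+\le\frac{38k-9}{5}.$$
For products, (5) and $C_\times\le\frac{29}{17}k$ give $791k\ge238$, that is, $k\ge34/113$. For ratios, (5) and $C_\times\le\frac53k$ give $k\ge42/139$. ∎

For $A-A$ we use a fourth point.

**Lemma 11.** Suppose that $e=-1$ for the additive group. Then there are numbers $\rho,\sigma$ and an additive pair with parameters $(m,\gamma)$ such that
$$C_+\le5k-2+2\rho,\tag{8}$$
$$C_+\le1+k-3\rho+2\sigma,\tag{9}$$
$$3m+\gamma\le1-\sigma,\qquad m\le\rho-\sigma.\tag{10}$$

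*Proof.* Take typical $a_1,\dots,a_4$ with $H(a_1,\dots,a_4)=4$. For a set $J$ of at least two indices, let $D_J=(a_i-a_j)_{i,j\in J}$ and
$$\sigma_J=|J|-H(D_J)=H(a_j\mid D_J)\qquad(j\in J).$$
By (3), $\sigma_{ij}\ge1-k$. Let $\rho$ be the least $\sigma_J$ with $|J|=3$, and let $\sigma=\sigma_{1234}$.

*Proof of (8).* Apply Lemma 8(ii) to a triple attaining $\rho$. In that application the pair is independent and $w=1-\rho$, so the cost is at most $5k-2(1-\rho)$.

*Proof of (9).* Relabel so that $\sigma_{12}\le\sigma_{34}$. Put $Z=a_1-a_2$, $v=a_1-a_3$ and $v'=a_1-a_4$. Then
$$H(v\mid Z),\ H(v'\mid Z)\le1+\sigma_{12}-\rho,\qquad H(v,v'\mid Z)=2+\sigma_{12}-\sigma.$$
Resample $(a_3,a_4)$ over $a_3-a_4=v'-v$ to get $(b,b')$. Since $a_3-a_4$ is independent of $Z$, so is $(b,b')$. Put $x=b+v=b'+v'$. Then $(b,v,x)$ and $(b',v',x)$ are triangles over $Z$, and
$$E:=H(b,v,b',v'\mid Z)=2+\sigma_{12}+\sigma_{34}-\sigma.$$
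Write $S=H(v\mid Z)+H(v'\mid Z)$ and $g=I(b;v\mid Z)+I(b';v'\mid Z)$. By (2),
$$H(x\mid Z)\le2+S-g-E.$$
By (4), the costs of the two triangles add up to
$$4H(x\mid Z)-S-2+3g\le6+3S-4E\le4+2\sigma_{12}-4\sigma_{34}-6\rho+4\sigma.$$
Since $2\sigma_{12}-4\sigma_{34}\le-2\sigma_{34}\le-2(1-k)$, this proves (9).

*Proof of (10).* Resample $(a_1,\dots,a_4)$ over $D_{1234}$ to get $(a_1+z,\dots,a_4+z)$. Then $H(z\mid a_1,\dots,a_4)=\sigma$. Lemma 6 gives a pair with $3m+\gamma\le1-\sigma$ and $m=\min_iI(z;a_i)$.

Let $J$ be a triple attaining $\rho$, let $a_J=(a_j)_{j\in J}$, and let $i$ be the remaining index. For $j\in J$ we have $H(z\mid a_J)\le H(a_j+z\mid D_J)=\rho$. So (1) gives $m\le I(z;a_i\mid a_J)\le\rho-\sigma$. ∎

**Proof of Proposition B for $A-A$.** Suppose for a contradiction that $k<289/948$ in the product case, or that $k<51/166$ in the ratio case. Take $\rho,\sigma,m,\gamma$ from Lemma 11.

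*Case 1: $5m+\gamma\ge\frac32(1-k)$.* By (10), $\frac32(1-k)\le1+2\rho-3\sigma$. Using this to eliminate $\sigma$ from (9) gives
$$C_+\le\tfrac23+2k-\tfrac53\rho.$$
Six times this inequality plus five times (8) gives
$$11C_+\le37k-6.$$
By (5) and Lemma 9, we get $948k\ge289$ for products and $166k\ge51$ for ratios. This contradicts our assumption.

*Case 2: $5m+\gamma<\frac32(1-k)$.* Apply Lemma 10 with the multiplicative pair from Lemma 7. Since (7) fails, (6) gives $2m+\gamma\ge1-k$. Together with (10), this yields
$$5m+\gamma=3(3m+\gamma)-2(2m+\gamma)\le1+2k-3\sigma,\qquad4m+2\gamma\le2-2\sigma.\tag{11}$$

Three times (8) plus twice (9) gives $4\sigma\ge5C_++4-17k$. By (5), $4\sigma\ge9-5C_\times-17k$, and Lemma 9 turns this into a lower bound for $\sigma$. Also $C_\times\ge1-C_+\ge1-\frac53k$, and Lemma 9 turns this into an upper bound for $\omega_\times$. With (11) and the assumed bounds on $k$, we obtain the following.

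| | Products | Ratios |
|---|---|---|
| $\sigma$ | $\ge\frac14\left(9-\frac{434}{17}k\right)>0.304$ | $\ge\frac14\left(9-\frac{76}{3}k\right)>0.304$ |
| $4m+2\gamma$ | $<1.392$ | $<1.392$ |
| $5m+\gamma$ | $<0.698$ | $<0.703$ |
| $\omega_\times$ | $\le\frac{28}{9}k-\frac5{12}<0.532$ | $\le\frac{10}3k-\frac12<0.525$ |

Choose a multiplicative pair with $2\mu+\nu<0.532$ in the product case, or with $2\mu+\nu<0.525$ in the ratio case. For this pair (6) fails, since $1.392+0.532<2$. Inequality (7) also fails, since $\frac32(1-\mu-\nu)$ exceeds $0.702$ in the product case and $0.712$ in the ratio case. This contradicts Lemma 10. ∎

This completes the proof of Proposition B, and hence of Theorem 1.
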